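\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\co}{co}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\title{A characterization of convexity preserving short rate models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which one-factor Markov models of the short rate give decreasing and convex prices to decreasing and convex pay-offs. The models may have jumps of any activity, and no regularity or growth of the volatility is assumed, only that prices are finite and continuous. For time-homogeneous models the existence of a drift and a jump kernel is part of the conclusion. For diffusions our criterion is equivalent to convexity of bond prices alone.
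\end{abstract}

\maketitle

\section{Introduction}

The question whether a convex pay-off has a convex price goes back to Merton \cite{M}. It owes much of its importance to the fact that convex prices are ordered by volatility, compare \cite{BGW}, \cite{EKJPS} and \cite{H}. For one-dimensional martingale diffusions the answer is affirmative under very weak assumptions, see \cite{Ma} and \cite{Lo}, and \cite{BLU} and \cite{JP} for recent work. A short rate $X$, however, has a drift, and it also enters the discount factor. The price of a pay-off $g$ is
\[U(x,t)=E_{x,t}\left[\exp\left\{-\int_t^TX_s\,ds\right\}g(X_T)\right],\]
and $g\equiv1$ gives the bond price $u$.

After earlier work by Alvarez \cite{A}, Ekstr\"om and Tysk \cite{ET} studied the case
\begin{equation}\label{sde}
dX_t=\beta(X_t,t)\,dt+\sigma(X_t,t)\,dB_t.
\end{equation}
Their main result, Theorem~5.1 in \cite{ET}, states that decreasing convex pay-offs have convex prices if $\beta_{xx}\le2$. They take $\beta$ to be locally Lipschitz and $\sigma$ to be locally H\"older(1/2), with $|\beta|\le C(1+|x|)$ and $|\sigma|\le C(1+x^+)$. They also show that some option has a non-convex price if the coefficients are smooth and $\beta_{xx}>2$ at a point where $\sigma\neq0$.

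Here we look for all one-factor models with this property. Let $X$ be a strong Markov process, possibly with jumps, in which bonds and puts on the rate have finite and continuous prices. For $x<k$ let $\beta_k(x,t)$ be the drift of the capped rate $X\wedge k$, and for $x>k$ let $\pi_k(x,t)$ be the drift of $(k-X)^+$, which is caused by downward jumps. Assuming that these drifts exist and are continuous, we prove in Section~\ref{convexity} that decreasing convex pay-offs have decreasing convex prices \emph{if and only if} the following three conditions hold.
\begin{itemize}
\item[(C1)] For all $k$ and $t$, the function $\beta_k(x,t)-x^2$ is concave on $\{x<k\}$.
\item[(C2)] For all $k$ and $t$, the function $\pi_k(x,t)$ is decreasing and convex on $\{x>k\}$.
\item[(C3)] For all $x$ and $t\le T$, the process $\exp\{-\int_t^sX_r\,dr\}X_s^-$, $t\le s\le T$, is of class (D) under $P_{x,t}$.
\end{itemize}
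The continuous martingale part of $X$ enters only through (C3), which is automatic if the rate is bounded from below. Without jumps, (C2) is void and (C1) is the condition $\beta_{xx}\le2$.

In Section~\ref{homogeneous} we remove the assumption on the drifts for time-homogeneous models. Such a model need not be known to be a semimartingale, because preservation of convexity forces it to have a drift and a jump kernel. In Section~\ref{bonds} we show that for diffusions the criterion follows already from convexity of bond prices. Section~\ref{mon} deals with monotonicity in the volatility.

The closest earlier results with jumps concern undiscounted prices and regular coefficients. Martingale models with finitely many jumps are treated in \cite{ET1} and \cite{ET2} by means of the local convexity preservation condition of \cite{JT}; see also \cite{BG}. One may view (C1) and (C2) as that condition tested on puts. For twice differentiable coefficients, undiscounted counterparts of (C1) and (C2) appear in the work of Kolokoltsov \cite{K}, as the positivity of the jump kernel of a dual process. That strict local martingales may destroy convexity is known from the theory of bubbles, compare \cite{ET3}, and (C3) is the exact condition of this kind for short rates.

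In our generality the term structure equation cannot be differentiated, and we do not know how to approximate the model by regular ones. We show instead that the convex envelope of the price is a supersolution, an idea due to Alvarez, Lasry and Lions \cite{ALL} in the setting of viscosity solutions. We carry it out probabilistically, and only on the set where the envelope lies strictly below the price. The envelope is locally affine there, so the volatility drops out. The assumptions are stated in Section~\ref{assumptions}, the required estimates are proved in Section~\ref{aux}, and the results are summarized in Section~\ref{summary}.

\section{Assumptions}\label{assumptions}

The state space $J$ is an interval without a largest element, for example $\R$, $[0,\infty)$ or $(0,\infty)$. Its interior is $J^\circ$, and its smallest element, if there is one, is $x_*$. A \emph{model} is a strong Markov family $(X,P_{x,t})$, $(x,t)\in J\times[0,\infty)$, whose paths are right-continuous and have values and left limits in $J$. Monotonicity is meant in the weak sense. We write $p_k(x)=(k-x)^+$ and, under $P_{x,t}$,
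\[D_s=\exp\left\{-\int_t^sX_r\,dr\right\},\qquad Q_{t,T}g(x)=E_{x,t}[D_Tg(X_T)].\]
The following Feller property is in force throughout the paper.

\begin{assumption}\label{feller}
For $g=1$ and for $g=p_k$, $k\in\R$, the price $Q_{t,T}g(x)$ is finite and continuous in $(x,t,T)$, where $x\in J$ and $0\le t\le T$.
\end{assumption}

Let $\CC$ be the set of continuous, non-negative, decreasing and convex functions on $J$. Every $f\in\CC$ can be written as
\begin{equation}\label{rep}
f=c_0+\int p_k\,\mu(dk)
\end{equation}
with $c_0\ge0$ and a positive measure $\mu$, which vanishes on any open subinterval of $J$ where $f$ is affine. We use \eqref{rep} to extend $f$ to $\R$. The model is \emph{convexity preserving} if $Q_{t,T}g$ is decreasing and convex for all $g\in\CC$ and $t\le T$. The value $+\infty$ is allowed, so $g$ needs no growth condition. By \eqref{rep} it is enough to consider $g=1$ and $g=p_k$.

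\begin{definition}\label{char}
Let $\beta(x,t)$ be a Borel function and $\nu(x,t,dz)$ a kernel. The model has characteristics $(\beta,\nu)$ if, under each $P_{x,t}$, the jump measure of $X$ has compensator $\nu(X_{s-},s,dz)\,ds$ and
\[M_s=X_s-\sum_{t<r\le s}(\Delta X_r-1)^+-\int_t^s\beta(X_r,r)\,dr\]
is a local martingale, and if for each $k\in\R$ the functions
\begin{align*}
\beta_k(x,t)&=\beta(x,t)+\int\big(z\wedge(k-x)-z\wedge1\big)\,\nu(x,t,dz),&& x<k,\\
\pi_k(x,t)&=\int(k-x-z)^+\,\nu(x,t,dz),&& x>k,
\end{align*}
are finite, and are continuous at all points with $x\in J^\circ$.
\end{definition}

Nothing is required of the continuous part of $M$. Note that $\beta_k$ is increasing and concave in $k$, and that $\pi_k$ is increasing and convex in $k$. Hence both are jointly continuous in $(k,x,t)$ for $x\in J^\circ$. It follows that $\beta=\beta_{x+1}$ and $\int_{|z|\ge d}(1+z^-)\,\nu(x,t,dz)$, $d>0$, are locally bounded on $J^\circ\times[0,\infty)$. Moreover, $(\beta_m-\beta_k)/(m-k)$ decreases to $0$ as $m\to\infty$, so by Dini's theorem
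\begin{equation}\label{dini}
\beta_m/m\to0\quad\text{locally uniformly on }J^\circ\times[0,\infty).
\end{equation}

Since $dD_s/ds\le D_sp_k(X_s)+|k|D_s$, Gronwall's lemma shows that $\sup_{s\le T}D_s$ is integrable if $Dp_k(X)$ is of class (D). Thus $X^-=p_0(X)$ may be replaced in (C3) by $p_k(X)$, for any $k$.

\begin{remark}
If $J$ is bounded from below, then (C3) is trivial, and Assumption~\ref{feller} follows from weak continuity of the law of $(D_T,X_T)$ in $(x,t,T)$. The models of \cite{ET} also satisfy both conditions. To see this, take a smooth $\psi\ge1$ which is constant for $x\ge0$ and equals $-x$ for large negative $x$. It\^o's formula and Gronwall's lemma give $\sup_{s\le T}\psi(X_s)\le C(\psi(x)+\sup_{s\le T}|N_s|)$, where $N$ is a continuous martingale with bounded quadratic variation. So $\sup_{s\le T}X^-_s$ has all exponential moments, locally uniformly in $(x,t)$. Weak continuity follows from uniqueness for \eqref{sde} and continuity of the coefficients.
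\end{remark}

\section{Auxiliary estimates}\label{aux}

In this section the model has characteristics and satisfies (C1)--(C3). For a function $f$ which is affine near $x$, put
\[\LL f(x,t)=\beta f'(x)-xf(x)+\int\big(f(x+z)-f(x)-f'(x)(z\wedge1)\big)\,\nu(x,t,dz).\]
This is the operator of the term structure equation without its second order term. We have
\begin{equation}\label{Lput}
\LL1=-x,\qquad\LL p_k=\begin{cases}x^2-kx-\beta_k&\text{if }x<k,\\ \pi_k&\text{if }x>k.\end{cases}
\end{equation}

We bound prices from below by piecewise linear subsolutions. A \emph{moving line} on $[t,s]$ is a function $\ell(x,r)$ which is affine in $x$, has coefficients that are Lipschitz in $r$, and for $r<s$ is of the form $b(r)(\kappa(r)-x)$ with $b>0$. Put
\[\Lambda\ell=\begin{cases}\ell_r-b\beta_\kappa-x\ell&\text{if }x<\kappa,\\ b\pi_\kappa&\text{if }x\ge\kappa,\end{cases}\]
where $\pi_\kappa(\kappa,r)\in[0,\infty]$ is given by the integral in Definition~\ref{char}.

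\begin{lemma}\label{lines}
Let $\ell_1,\dots,\ell_n$ be moving lines on $[t,s]$ such that $\sum\Lambda\ell_i\ge0$ on $J$ for almost every $r$, and let $\phi=\sum\ell_i^+$. Then $Q_{t,s}\phi(\cdot,s)\ge\phi(\cdot,t)$ on $J$.
\end{lemma}

\begin{proof}
Apply the Meyer--Tanaka formula (Chapter~IV of \cite{P}) to the positive part of $D_r\ell(X_r,r)$. Up to a local martingale and an increasing local time term, $D\ell^+(X,\cdot)$ equals
\[\int1_{\{X<\kappa\}}D(\ell_r-b\beta-X\ell)\,dr+\sum Db\,\chi(\kappa-X_-,\Delta X),\]
where $\chi(v,z)=z\wedge1-z\wedge v$ for $v>0$ and $\chi(v,z)=(v-z)^+$ for $v\le0$. The sum has finite variation, and its terms are bounded by $D(b+\ell^+(X_-,\cdot)+b|\Delta M|)$, so its variation is locally integrable. Compensating it, we find that $D\ell^+(X,\cdot)-\int D\,\Lambda\ell(X,\cdot)\,dr$ is a local submartingale. Hence $D\phi(X,\cdot)$ is a local submartingale. It is of class (D) by (C3), so it is a submartingale.
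\end{proof}

For $F:J\to[0,\infty]$, let $\co F$ be the largest decreasing convex minorant of $F$.

\begin{proposition}\label{key}
Let $T>0$ and $d\in(0,1)$, and let $K$ be a compact set with $K+[-d,d]\subset J^\circ$. There are constants $C,h_0>0$ with the following property. If $x_0\in K$, $s\in(0,T]$, and $f\in\CC$ is affine on $(x_0-d,x_0+d)$, then
\[R_hf:=\frac{(\co Q_{s-h,s}f)(x_0)-f(x_0)}{h}\]
satisfies $R_hf\ge-Cf(x_0)$ for $0<h\le h_0\wedge s$, and
\[\liminf_{h\downarrow0}R_hf\ge\LL f(x_0,s).\]
\end{proposition}

\begin{proof}
Write $y=x-x_0$ and $\theta=s-r$.

\emph{Step 1.} Let $f=(1-b_0y)^+$ with $0\le b_0\le1/d$. Up to a positive factor, this covers $f=1$ and $f=p_k$ with $k\ge x_0+d$. Fix $\ep\in(0,1]$ and $c\in\R$. For $0<\theta\le s\wedge1$ put
\[w=b_0+\theta,\qquad m=x_0+(1+\ep)/w,\]
so that $m\ge x_0+d/2$. By (C1) the function $xy-\beta_m(x,r)$ is convex for $x<m$. If $S(\theta)$ is its right derivative at $x_0$, then
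\begin{equation}\label{tangent}
xy-\beta_m(x,r)\ge-\beta_m(x_0,r)+S(\theta)y,\qquad x<m.
\end{equation}
Compare $S$ with the slopes of the chords from $x_0$ to $x_0\pm d/4$ and use \eqref{dini}. For each $\eta\in(0,1)$ we obtain a constant $C_\eta$, depending only on $\eta$, $K$, $d$ and $T$, such that
\begin{equation}\label{S}
|S(\theta)|+|\beta_m(x_0,r)|\le C_\eta+\eta/w.
\end{equation}
Let $\ell=a-by$, where $a(\theta)=1+c\theta$ and
\[b(\theta)=b_0e^{-\int_0^\theta S}+\int_0^\theta a(\vartheta)e^{-\int_\vartheta^\theta S}\,d\vartheta,\]
the first term being omitted if $b_0=0$. Then $db/d\theta=a-Sb$. By \eqref{S} we have $|\int_\vartheta^\theta S|\le C_\eta\theta+\eta\ln(w(\theta)/w(\vartheta))$, and integration gives, for $|c|\theta<1$,
\[\frac{1-|c|\theta}{1+\eta}\,e^{-C_\eta\theta}\le\frac bw\le\frac{1+|c|\theta}{1-\eta}\,e^{C_\eta\theta}.\]
Thus $b/w\to1$ as $\theta\to0$, uniformly in $x_0$, $s$ and $b_0$. For small $\theta$, therefore, $\ell$ is a moving line with $\ell^+(\cdot,s)=f$ and $\kappa=x_0+a/b<m$. For $x\ge\kappa$ we have $\Lambda\ell\ge0$. For $x<\kappa$, the inequalities $\beta_\kappa\le\beta_m$ and \eqref{tangent} give
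\begin{align*}
\Lambda\ell&=-c+(a-Sb)y-b\beta_\kappa-(x_0+y)a+bxy\\
&\ge-c-x_0a-b\beta_m(x_0,r).
\end{align*}
If the last expression is non-negative for $\theta\le h$, then Lemma~\ref{lines} yields $\co Q_{s-h,s}f\ge\ell^+(\cdot,s-h)$, and so $R_hf\ge c$.

As long as $0<a\le2$ and $b\le2w$, \eqref{S} bounds $|x_0a+b\beta_m(x_0,r)|$ by a constant $C$ which depends only on $K$, $d$ and $T$. The choice $\ep=1$, $c=-C$ thus proves the first assertion. Next, let $\theta\to0$. Then $-x_0a-b\beta_m(x_0,r)$ tends to $-x_0$ if $b_0=0$, by \eqref{S}, and to $-x_0-b_0\beta_{x_0+(1+\ep)/b_0}(x_0,s)$ if $b_0>0$. By \eqref{Lput}, these limits tend to $\LL f(x_0,s)$ as $\ep\to0$. Hence every $c<\LL f(x_0,s)$ can be used for small $h$, which proves the second assertion.

\emph{Step 2.} Let $f=p_k$ with $k<x_0$. Since $R_hf\ge0$, it suffices to show that $\liminf R_hf\ge c$ whenever $0<c<\pi_k(x_0,s)$. Choose $j<k$ and $\ep>0$ so that the decreasing convex functions $\varphi_r=(1-\ep)\pi_j(\cdot,r)$ satisfy $\varphi_s(x_0)>c$. Take a supporting line of $\varphi_s$ at $x_0$. Lowering it and making it slightly steeper, we obtain a line $\gamma(m-x)$ with $\gamma>0$ and $\gamma(m-x_0)=c$, which lies strictly below the supporting line on $[j,m]$. As $r\to s$ we have $\varphi_r\to\varphi_s$ uniformly near $x_0$. By convexity, $\varphi_r$ then lies above the supporting line up to an error which tends to zero uniformly on bounded sets. Hence, for $r$ close to $s$,
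\begin{equation}\label{below}
\gamma p_m(x)\le(1-\ep)\pi_j(x,r),\qquad x>j.
\end{equation}
Put $v(x)=1+m-x$. Bounding $x^2-\beta_m$ from below by its tangent at $x_0$, we find $L>0$ such that
\begin{equation}\label{L}
-\beta_\kappa(x,r)-x(\kappa-x)\ge-Lv(x)\quad\text{for }x<\kappa,\ j\le\kappa\le m,\ r\le s.
\end{equation}
Now let
\[\ell_1=k-x-(L+\gamma)\theta v(x),\qquad\ell_2=\gamma\theta\big(m-x-L\theta v(x)\big).\]
For small $\theta$ these are moving lines with $1-\ep\le b_1\le1$, $b_2\le\gamma\theta$ and $\kappa_1,\kappa_2\in(j,m)$. For $x<\kappa_1$, \eqref{L} gives $\Lambda\ell_1\ge\gamma v\ge\gamma p_m$. For $x\ge\kappa_1$, \eqref{below} gives $\Lambda\ell_1\ge\gamma p_m$. For $x<\kappa_2$, \eqref{L} gives
\[\Lambda\ell_2\ge-\gamma p_m+2\gamma L\theta v-\gamma\theta Lv\ge-\gamma p_m,\]
and $\Lambda\ell_2\ge0$ elsewhere. Thus $\Lambda\ell_1+\Lambda\ell_2\ge0$, and Lemma~\ref{lines} shows that $\co Q_{s-h,s}p_k\ge\ell_2^+(\cdot,s-h)$. It remains to note that $\ell_2(x_0,s-h)/h\to c$.

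\emph{Step 3.} For general $f$ use \eqref{rep}, where $\mu$ does not charge $(x_0-d,x_0+d)$. A superposition of decreasing convex functions is decreasing and convex, so
\[R_hf\ge c_0R_h1+\int R_hp_k\,\mu(dk).\]
This gives the first assertion. The second follows from Fatou's lemma, since $R_hp_k\ge-Cp_k(x_0)$ and since $\LL f=c_0\LL1+\int\LL p_k\,\mu(dk)$ at $x_0$ by Fubini's theorem.
\end{proof}

\section{Convexity of option prices}\label{convexity}

We begin with a heuristic explanation of the conditions. Convexity is on the verge of being lost when $U(\cdot,t)$ is affine on an interval. The second order term vanishes there, so $-U_t=\LL U$, and we need $\LL U$ to be convex on the interval. Now $U(\cdot,t)$ is a superposition of a constant and of puts with strikes outside the interval. So $\LL p_k$ should be convex on each side of $k$, and by \eqref{Lput} this leads to (C1) and (C2).

\begin{theorem}\label{main}
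A model which has characteristics and satisfies (C1)--(C3) is convexity preserving.
\end{theorem}

\begin{remark}
By the remark in Section~\ref{assumptions}, this contains Theorem~5.1 of \cite{ET}. As in Section~7 of \cite{ET}, it follows that call options on bonds have decreasing and convex prices, since their pay-offs belong to $\CC$.
\end{remark}

\begin{proof}
Let $g=1$ or $g=p_k$, let $U(\cdot,t)=Q_{t,T}g$, and put $V(\cdot,t)=\co U(\cdot,t)$. We must show that the set
\[\Gamma=\{(x,t)\in J\times[0,T]:V(x,t)<U(x,t)\}\]
is empty.

\emph{Step 1: properties of $V$.} We have
\[V(x,t)=\inf\Big\{\sum\lambda_iU(x_i,t):\sum\lambda_ix_i\le x\Big\},\]
where the infimum is over finite convex combinations of points of $J$. Any sufficiently steep line through $(x_*,U(x_*,t)-\ep)$ lies below $U(\cdot,t)$, so $V(\cdot,t)$ is continuous at $x_*$ and agrees with $U(\cdot,t)$ there. Hence $V(\cdot,t)\in\CC$ and $\Gamma\subset J^\circ\times[0,T)$. The formula shows that $V$ is upper semicontinuous in $t$. Since $V$ is monotone and continuous in $x$, and $V\le U$, it is jointly upper semicontinuous. Thus $\Gamma$ is relatively open.

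If $(x,t)\in\Gamma$, then $V(\cdot,t)$ is affine near $x$, since otherwise we could increase it by inserting a short chord. By the Markov property, $U(\cdot,r)=Q_{r,s}U(\cdot,s)$, so
\begin{equation}\label{dpp}
V(\cdot,r)\ge\co Q_{r,s}V(\cdot,s),\qquad r\le s.
\end{equation}
We claim that
\begin{equation}\label{left}
V(x_n,s_n)\to V(x,s)\quad\text{if }x_n\to x\text{ in }J\text{ and }s_n\uparrow s.
\end{equation}
Let $x'>x$ with $V(x',s)>0$, and apply Proposition~\ref{key} to the positive part of a supporting line of $V(\cdot,s)$ at $x'$. Together with \eqref{dpp} this gives
\[\liminf V(x_n,s_n)\ge\liminf V(x',s_n)\ge V(x',s),\]
which is trivially true also if $V(x',s)=0$. Letting $x'\downarrow x$ and using upper semicontinuity, we obtain \eqref{left}.

\emph{Step 2: $V$ is a supersolution in $\Gamma$.} Suppose that $\Gamma\ne\emptyset$. Then the open set $\Gamma'=\Gamma\cap\{t>0\}$ contains a point $(x,t)$. Let $G$ be an open neighborhood of $(x,t)$ with compact closure in $\Gamma'$, and let $\tau$ be the first exit time of $(X_s,s)$ from $G$. We show that
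\begin{equation}\label{super}
E_{x,t}[D_\tau V(X_\tau,\tau)]\le V(x,t).
\end{equation}
Choose $d\in(0,1)$ so that all closed squares of side $2d$ centered in $\overline G$ lie in $\Gamma'$, and let $N$ be an upper bound for $U$ on these squares. For $h<d/2$ put
\[W=V\wedge N,\qquad W^h(\cdot,s)=\frac1h\int_{s-h}^sW(\cdot,r)\,dr.\]
Near each point of $\overline G$ the function $W^h$ is affine in the spatial variable, with coefficients that are Lipschitz in time. Split the path at the successive times at which $(X_s,s)$ has moved by $d/2$. On each piece, apply the product rule to the affine function and correct for the final jump. This gives
\begin{multline}\label{ito}
E_{x,t}[D_\tau W^h(X_\tau,\tau)]-W^h(x,t)\\
=E_{x,t}\int_t^\tau D_s\left(\frac{V(X_s,s)-V(X_s,s-h)}h+\LL W^h(X_s,s)\right)ds.
\end{multline}
Here $\LL W^h$ is bounded on $\overline G$ uniformly in $h$, because $0\le W^h\le N$, the slope is at most $N/d$ in absolute value, and jumps smaller than $d$ do not contribute. The local martingale that was dropped in \eqref{ito} is therefore bounded. Values outside $J$ play no role, since for almost every $(s,\omega)$ the measure $\nu(X_s,s,\cdot)$ charges only jumps into $J$.

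Let $h\downarrow0$. By \eqref{left} we have $W^h\to W$ pointwise, and so $\LL W^h\to\LL W$ by dominated convergence. By \eqref{dpp} and Proposition~\ref{key}, the difference quotient in \eqref{ito} is at most $CN$, and its upper limit is at most $-\LL V\le-\LL W$. By Fatou's lemma the upper limit of the right-hand side of \eqref{ito} is non-positive. Hence $E_{x,t}[D_\tau W(X_\tau,\tau)]\le V(x,t)$, and \eqref{super} follows as $N\to\infty$.

\emph{Step 3.} Take sets $G_n$ as in Step 2 which increase to $\Gamma'$. Their exit times $\tau_n$ increase to a stopping time $\rho\le T$. The compensator of the jump measure is continuous in time, so $X$ is quasi-left-continuous and $X_{\tau_n}\to X_\rho$ almost surely. Since $(X_{\tau_n},\tau_n)\notin G_m$ for $n\ge m$, we have $(X_\rho,\rho)\notin\Gamma$. Now \eqref{super}, \eqref{left}, Fatou's lemma and the strong Markov property give
\[V(x,t)\ge E_{x,t}[D_\rho V(X_\rho,\rho)]=E_{x,t}[D_\rho U(X_\rho,\rho)]=U(x,t).\]
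This contradicts $(x,t)\in\Gamma$.
\end{proof}

The converse needs neither smoothness nor non-degeneracy. Its proof, and the proofs in the next two sections, use Meyer's approximation of a drift by difference quotients of conditional expectations, see \cite{Me}.

\begin{theorem}\label{nec}
Every convexity preserving model satisfies (C3). If it has characteristics, with $\beta_k$ and $\pi_k$ continuous also at $x_*$, then it satisfies (C1) and (C2).
\end{theorem}

\begin{proof}
To prove (C3) we may assume that $\inf J=-\infty$. Fix $k\in J$. If $U$ is positive and continuous on $J\times[0,T]$, and each $U(\cdot,s)$ is decreasing, convex and non-constant, then
\begin{equation}\label{lower}
U\ge cp_k\quad\text{for some }c>0.
\end{equation}
Indeed, a chord with negative slope gives such a bound for all times near a given $s$, and $[0,T]$ is compact. If $DU(X,\cdot)$ is a martingale, then \eqref{lower} implies (C3).

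We apply this to $U(\cdot,s)=Q_{s,T}(1+p_k)$. Suppose that $U(\cdot,s)$ is constant for some $s$, and let $s_0<T$ be the last such time. For $s>s_0$ we have $U(\cdot,s)\ge c_sp_k$ with $c_s>0$, so $Q_{s_0,s}p_k\le U(\cdot,s_0)/c_s$. A bounded decreasing convex function on $J$ is constant, so $Q_{s_0,s}p_k$ is constant. Letting $s\downarrow s_0$ we find that $p_k$ is constant, which is false. This proves (C3).

Now let $k\in\R$ and $H^h(\cdot,s)=(Q_{s,s+h}p_k-p_k)/h$. This function is convex on $\{x<k\}$, and decreasing and convex on $\{x>k\}$. Start $X$ at $(x,t)$ with $x\ne k$. Let $\tau$ be the minimum of $t+1$ and the exit time from a compact interval which is a neighborhood of $x$ in $J$ and does not contain $k$. Put $Y=Dp_k(X)$ and $A_s=D_s\LL p_k(X_s,s)$. By It\^o's formula and (C3), $Y-\int A\,ds$ is a martingale up to $\tau$. Since $D_sH^h(X_s,s)=E[Y_{s+h}-Y_s\mid\mathcal F_s]/h$, we get
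\begin{multline*}
E\int_t^\tau|D_sH^h(X_s,s)-A_s|\,ds\\
\le E\int_t^\tau\Big|\frac1h\int_s^{(s+h)\wedge\tau}A_r\,dr-A_s\Big|\,ds+\frac1h\int_0^hE|Y_{\tau+\theta}-Y_\tau|\,d\theta.
\end{multline*}
Both terms tend to $0$ with $h$, because $A$ is bounded before $\tau$, and $Y$ is right-continuous and of class (D).

Take three starting points on the same side of $k$. Along a subsequence, $H^h(X_s,s)\to\LL p_k(X_s,s)$ for almost every $(s,\omega)$ with $s<\tau$, for each of them. We can thus choose one path from each point, and times $s\downarrow t$ at which convergence holds on all three paths. The convexity inequality passes from $H^h$ to $\LL p_k$ at the three positions at time $s$, and then by continuity to the starting points. The same applies to monotonicity on $\{x>k\}$. In view of \eqref{Lput}, this proves (C1) and (C2).
\end{proof}

\begin{example}
In a conservative affine model on $[0,\infty)$, the drift $\beta$ is affine and $\nu=\nu_0+x\nu_1$ charges only positive jumps. Then $\pi_k=0$ and $\beta_k=\beta+G_0(k-x)+xG_1(k-x)$, where $G_0$ and $G_1$ are increasing and concave. Hence $\beta_k$ is concave, and the model is convexity preserving. This remains true with any other volatility for which Assumption~\ref{feller} holds.
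\end{example}

\begin{example}
Let $J=(0,\infty)$, let the drift between jumps be $b(x)$, and let upward jumps, exponentially distributed with mean $\delta$, arrive with intensity $\lambda(x)$. Then $\beta_k=b+\delta\lambda(1-e^{-(k-x)/\delta})$. If $b$ and $\lambda$ are $C^2$, then $\beta_k''$ is affine in $e^{-(k-x)/\delta}\in(0,1)$. So the model is convexity preserving exactly when
\[b''+\delta\lambda''\le2\qquad\text{and}\qquad b''-2\lambda'-\lambda/\delta\le2.\]
\end{example}

\section{Time-homogeneous models}\label{homogeneous}

In this section we assume only that the model is time-homogeneous and satisfies Assumption~\ref{feller}. We write $Q_h=Q_{0,h}$ and $E_x=E_{x,0}$.

\begin{theorem}\label{hom}
A time-homogeneous model is convexity preserving if and only if it has time-independent characteristics and satisfies (C1)--(C3).
\end{theorem}

We need a compactness lemma. Let $\tau_I$ be the first exit time from $I$.

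\begin{lemma}\label{compact}
Let $F_h$, $h>0$, be continuous convex functions on a relatively open subinterval $J'$ of $J$. Assume that $E_x\int_0^{\tau_I\wedge1}D_sF_h(X_s)\,ds$ stays bounded as $h\to0$ for every compact interval $I\subset J'$ and $x\in I^\circ$. If $x_*\in J'$, assume also that $F_h(x_*)$ stays bounded from above. Then every sequence $h\to0$ has a subsequence along which $F_h$ converges pointwise on $J'$, boundedly on compact sets.
\end{lemma}

\begin{proof}
Since $E_x\int_0^{\tau_I\wedge1}D_s\,ds>0$, each $I$ contains points $x_h$ such that $F_h(x_h)$ stays bounded. Given a compact subset of the interior of $J'$, use two disjoint intervals on each side of it. Convexity then shows that the $F_h$ are uniformly bounded and uniformly Lipschitz on the subset. Near $x_*$, convexity gives a lower bound, and together with the assumption also an upper bound. A diagonal argument completes the proof.
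\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Sufficiency follows from Theorem~\ref{main}. Assume that the model is convexity preserving. Then (C3) holds by Theorem~\ref{nec}. Put $H_k^h=(Q_hp_k-p_k)/h$ and $Y=Dp_k(X)$. For bounded stopping times $\rho\le\tau$, the Markov property and (C3) give, as $h\to0$,
\begin{equation}\label{laplace}
E_x\int_\rho^\tau D_sH_k^h(X_s)\,ds=\frac1h\int_0^hE_x[Y_{\tau+\theta}-Y_{\rho+\theta}]\,d\theta\to E_x[Y_\tau-Y_\rho].
\end{equation}
Also $Q_hp_k(x_*)\le e^{-hx_*}p_k(x_*)$. Hence Lemma~\ref{compact} applies to $H^h_k$ on each side of $k$, and along some sequence $H_k^h(x)\to H_k(x)$ for all rational $k$ and all $x\ne k$. Since $H_k^h(x)$ is convex in $k$ on each side of $x$, the convergence holds for all $k\ne x$, boundedly on compact subsets of $\{(x,k):x\neq k\}$. Define
\[\hat\beta_k(x)=x^2-kx-H_k(x)\quad(x<k),\qquad\hat\pi_k(x)=H_k(x)\quad(x>k).\]
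These functions have the properties in (C1) and (C2), so they are continuous for $x\in J^\circ$. It remains to show that they come from characteristics. Let $n(x,\cdot)$ be the positive measure on $\R\setminus\{x\}$ which is the second derivative of $k\mapsto H_k(x)$.

Let $I\subset J$ be a compact interval and $\tau_q=\inf\{s\ge q:X_s\notin I\}$. By \eqref{laplace}, $Dp_k(X)-\int DH_k(X)\,ds$ is a martingale on $[q,\tau_q]$ if $k\notin I$. Any $\varphi\in C_c^2(\R\setminus I)$ satisfies $\varphi=\int\varphi''(k)p_k\,dk$. Removing the discount factor by the product rule, we find that
\begin{equation}\label{three}
\begin{gathered}
X\wedge k-\int\hat\beta_k(X)\,ds\ \ (k>\max I),\qquad p_k(X)-\int\hat\pi_k(X)\,ds\ \ (k<\min I),\\
\varphi(X)-\int\!\!\int\varphi(y)\,n(X,dy)\,ds
\end{gathered}
\end{equation}
are local martingales on $[q,\tau_q]$. On this interval $\varphi(X)$ moves only by a jump at $\tau_q$. The intervals $(q,\tau_q]$ with $q$ rational cover all times at which $X_-$ is interior to $I$ relative to $J$. Varying $I$ and $\varphi$, we conclude that the jump measure has compensator $\nu(X_{s-},dz)\,ds$, where $\nu(x,\cdot)$ is the image of $n(x,\cdot)$ under $y\mapsto y-x$.

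We next claim that for all $x\in J$
\begin{equation}\label{ident}
\hat\pi_k(x)=\int p_k(y)\,n(x,dy),\qquad\hat\beta_m(x)-\hat\beta_k(x)=\int(y\wedge m-y\wedge k)\,n(x,dy),
\end{equation}
for $k<x$ and for $k,m>x$, respectively. By the definition of $n$, this follows from
\begin{equation}\label{limits}
\lim_{k\to-\infty}\hat\pi_k(x)=0,\qquad\lim_{k\to\infty}\hat\beta_k(x)/k=0.
\end{equation}
The processes $p_k(X)$, $k<\min I$, and $X\wedge m-X\wedge k$, $k,m>\max I$, move on $[0,\tau_0]$ only by a jump. Computing their compensators both from \eqref{three} and from $\nu$, we obtain \eqref{ident} for rational $k,m\notin I$ at $x=X_s$, for almost every $(s,\omega)$ with $s<\tau_0$. So \eqref{limits} holds at some point of each $I$, and thus on a dense set. The first limit then vanishes everywhere, since $\hat\pi_k$ is non-negative and decreasing, and is zero if $k<x_*$. The second limit is a concave function of $x$ with values in $[-\infty,\infty)$. Hence it vanishes on $J^\circ$ and is non-positive at $x_*$. Finally, $Q_h(p_m-p_k)(x_*)\le e^{-hx_*}(m-k)$ for $m>k>x_*$, so $\hat\beta_k(x_*)$ is increasing in $k$. The limit therefore vanishes at $x_*$ too.

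Put $\beta(x)=\hat\beta_{x+1}(x)$. By \eqref{ident} we have $\beta_k=\hat\beta_k$ and $\pi_k=\hat\pi_k$. If $X_0\in I$ and $k>\max I$, then on $[0,\tau_0]$
\[X-\sum(\Delta X-1)^+=X\wedge k+\sum\big(\Delta X\wedge1-\Delta X\wedge(k-X_-)\big),\]
and the last sum has compensator $\int(\beta-\beta_k)(X)\,ds$. By \eqref{three}, the process $M$ of Definition~\ref{char} is a local martingale on $[0,\tau_0]$. This suffices, since $\tau_0\to\infty$ as $I\uparrow J$.
\end{proof}

\section{Convexity of bond prices}\label{bonds}

The necessity result in \cite{ET} uses a specially chosen pay-off. It leaves open whether bond prices might be convex under a weaker condition than $\beta_{xx}\le2$. For diffusions they are not.

\begin{theorem}\label{bond}
Let $X$ have continuous paths. Assume either that
\begin{itemize}
\item[(a)] $X$ solves \eqref{sde}, with $\beta$ continuous and $\sigma$ Borel and locally bounded, or that
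\item[(b)] $X$ is time-homogeneous.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(i)] The model is convexity preserving.
\item[(ii)] The bond price $Q_{t,T}1$ is convex for all $t\le T$.
\item[(iii)] The model has characteristics $(\beta,0)$ with $\beta-x^2$ concave in $x$, and (C3) holds.
\end{itemize}
\end{theorem}

\begin{remark}
In particular, a drift with a local time component is incompatible with convexity of all bond prices. This applies, for instance, to a Vasicek model reflected at zero.
\end{remark}

\begin{proof}
By Theorem~\ref{main} we only need to show that (ii) implies (iii). Let $u(\cdot,t)=Q_{t,T+1}1$, $t\le T$. Run independent copies $X^1$ and $X^2$ from $x_1<x_2$ at time $t$, until they meet or the bond matures. At that time the two bond prices agree and $D^1>D^2$. By optional stopping, $u(x_1,t)>u(x_2,t)$. Hence \eqref{lower} applies to $u$, and (C3) follows. To deal with the drift, consider the convex functions
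\[G_h(x)=2h^{-2}\big(Q_{t,t+h}1(x)-1+hx\big).\]

In case (a), let $\tau$ be the exit time from a compact neighborhood of $x$ in $J$. By the Burkholder--Davis--Gundy inequality, $P_{x,t}(\tau\le t+h)=o(h^2)$. Bond prices are locally bounded, so the strong Markov property gives
\[Q_{t,t+h}1(x)=1-\int_t^{t+h}E_{x,t}[D_{s\wedge\tau}X_{s\wedge\tau}]\,ds+o(h^2).\]
The drift of $DX$ is $D(\beta-X^2)$. Hence $G_h(x)\to x^2-\beta(x,t)$, and this function is convex.

In case (b) we first show that
\begin{equation}\label{first}
Q_\theta1(x)=1-\theta x+o(\theta)\quad\text{uniformly on compact sets.}
\end{equation}
This rests on a classical exit time estimate, whose proof we recall. Fix $y\ne y'$ in $J$, and let $F(\theta)$ be the probability of reaching $y'$ from $y$ within time $\theta$. From any point in between, the corresponding probability is at least $F(\theta)$. So the process started at the midpoint stays strictly between $y$ and $y'$ until time $n\theta$ with probability at most $(1-F(\theta))^n$. That probability exceeds $1/2$ if $n\theta$ is small, and therefore $F(\theta)=O(\theta)$. To move a distance $\ep$ from a point of a compact set, the process must cross two consecutive cells of a fixed finite grid. This happens within time $\theta$ with probability $O(\theta^2)$. Since bond prices are locally bounded, \eqref{first} follows.

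Let $I\subset J$ be a compact interval, $x\in I$, and $\tau\le\tau_I$ a bounded stopping time. By the Markov property, $dD=-DX\,ds$ and \eqref{first},
\begin{align*}
E_x\int_0^\tau D_sG_h(X_s)\,ds&=\frac2{h^2}\int_0^hE_x\big[(D_{\tau+\theta}-D_\tau)-(D_\theta-1)\big]\,d\theta\\
&\to x-E_x[D_\tau X_\tau].
\end{align*}
Since also $Q_h1(x_*)\le e^{-hx_*}$, Lemma~\ref{compact} yields a convex function $G$ such that $E_x[D_\tau X_\tau+\int_0^\tau D_sG(X_s)\,ds]=x$ for all such $\tau$. Thus $DX+\int DG(X)\,ds$ is a local martingale, and $X$ has the drift $\beta=x^2-G$.
\end{proof}

\begin{example}
Condition (C3) cannot be omitted. Let $X=-1/|Z|$, where $Z$ is a three-dimensional Brownian motion. Then $J=(-\infty,0)$ and $dX=X^2\,dB$, so $\beta=0$. We have $E\int_0^h|Z_s|^{-1}ds\le C\sqrt h$ for all starting points, so by Khasminskii's lemma all moments of $D_T$ are bounded in $x$. Also $E_x[X_T^2]\le Cx^2$. Assumption~\ref{feller} follows by uniform integrability. However, $D\ge1$ and $X^-$ is a strict local martingale, so (C3) fails. Hence some bond price is not convex.
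\end{example}

\begin{example}
With jumps, (ii) does not imply (i). Let $J=(0,1)$, and let $\lambda\ge0$ be smooth and positive exactly on $(1/2,3/4)$. Let $X$ jump from $x$ to $x/2$ with intensity $\lambda(x)$, and follow $\dot x=x^2-x+x\lambda(x)/2$ between jumps. Then $\beta=x^2-x$, as in the linearity-generating models of Gabaix \cite{G}. The drift of $DX$ is $-DX$, so the bond price $u=1-x(1-e^{-(T-t)})$ is affine in $x$. But $\pi_{2/5}=\lambda(x)(2/5-x/2)^+$ violates (C2).
\end{example}

\section{Parameter monotonicity}\label{mon}

By Theorem~6.1 of \cite{ET}, bond prices in the models considered there increase with the volatility if $\beta_{xx}\le2$. This condition is also necessary.

\begin{theorem}\label{mononec}
Let $\beta:\R\times[0,\infty)\to\R$ be continuous, locally Lipschitz in $x$ and of linear growth, and let $u^\sigma$ be the bond price in the model \eqref{sde}. If $u^\sigma\ge u^0$ for all maturities and all bounded continuous $\sigma=\sigma(t)$, then $\beta-x^2$ is concave in $x$.
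\end{theorem}

\begin{proof}
Fix $t<T$ and $\delta>0$. Let $\sigma_n$ vanish outside $[t,t+1/n]$, with $\int\sigma_n^2=\delta$. Realize the processes $\int\sigma_n\,dB$ as time changes of one Brownian motion $Z$. By Gronwall's lemma, the rates $X^n$ are bounded on $[t,T]$ by $C(1+|x|+\sup_{[0,\delta]}|Z|)$. Hence $X^n_{t+1/n}\to x+Z_\delta$, and dominated convergence gives
\[u^0(x,t)\le\lim_{n\to\infty}u^{\sigma_n}(x,t)=E[u^0(x+Z_\delta,t)].\]
Integrate the difference of the two sides against a non-negative test function, divide by $\delta$ and let $\delta\to0$. Since $u^0$ grows at most exponentially, we get $u^0_{xx}\ge0$ as a distribution. Now apply Theorem~\ref{bond} with $\sigma=0$.
\end{proof}

In the other direction, Theorem~\ref{main} gives monotonicity in the volatility in the presence of jumps.

\begin{theorem}
Let $X$ and $\tilde X$ be conservative time-homogeneous Feller processes on $[0,\infty)$ with generators $\mathcal A$ and $\tilde{\mathcal A}$. Assume that $C_c^2([0,\infty))$ is a core for $\mathcal A$ and lies in the domain of $\tilde{\mathcal A}$, and that $\mathcal Af=\tilde{\mathcal A}f+\alpha f''$ on it, where $\alpha\ge0$ is continuous and $\alpha(0)=0$. If $\tilde X$ has characteristics satisfying (C1) and (C2), then the prices of any $g\in\CC$ satisfy $\tilde U\le U$.
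\end{theorem}

\begin{proof}
Choose continuous functions $0\le\alpha_n\le\alpha$ with compact support in $(1/n,\infty)$ which tend to $\alpha$ locally uniformly. Let $X^n$ evolve as $\tilde X$, with additional jumps of sizes $1/n$ and $-1/n$, each with intensity $n^2\alpha_n(x)$. The bounded process $D\tilde U(X^n,\cdot)$ is a martingale between the additional jumps. Since $\tilde U$ is convex by Theorem~\ref{main}, it is a submartingale. So the price of $g$ in the model $X^n$ is at least $\tilde U$. On $C_c^2$ the generators of $X^n$ converge uniformly to $\mathcal A$. For Feller processes, convergence of the generators on a core implies convergence in law (Theorem~19.25 in \cite{Ka}). Hence these prices converge to $U$.
\end{proof}

\section{Conclusions}\label{summary}

For one-factor models with finite and continuous prices, preservation of convexity is equivalent to (C1)--(C3). For time-dependent models we have assumed continuous characteristics, and for time-homogeneous models nothing further is needed. For diffusions the same conditions characterize convexity of bond prices. With jumps, convexity of bond prices is a strictly weaker property, and we have not characterized it. Table~\ref{table} lists some models which lie outside the assumptions of \cite{ET}.

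\begin{table}[ht!]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline Model & $J$ & CP & CB\\
\hline\hline $dX=a(\theta-X)\,dt+\sigma X^\gamma dB$ & $(0,\infty)$ & Yes & Yes\\
\hline $dX=aX(\theta-X)\,dt+\sigma X^{3/2}dB$ & $(0,\infty)$ & Yes & Yes\\
\hline $dX=(a/X+b_0+b_1X-\theta X^2)\,dt+\sigma X^\gamma dB$ & $(0,\infty)$ & No & No\\
\hline Affine drift and jumps, any volatility & $[0,\infty)$ & Yes & Yes\\
\hline Vasicek, reflected at zero & $[0,\infty)$ & No & No\\
\hline $dX=X^2\,dB$ & $(-\infty,0)$ & No & No\\
\hline The jump model of Section~\ref{bonds} & $(0,1)$ & No & Yes\\
\hline
\end{tabular}
\caption{\label{table}CP means that the model is convexity preserving, and CB that bond prices of all maturities are convex. Here $a$, $\theta$ and $\sigma$ are positive and $\gamma>1$.}
\end{center}
\end{table}

\end{document}
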